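# The strength of the Hahn–Banach theorem on a fixed Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Sorg showed that extending norm-one functionals in $\ell^1$ is Weihrauch equivalent to weak Kőnig's lemma ($\mathsf{WKL}$). We determine all spaces for which this equivalence holds relative to an oracle: they are the spaces whose dual unit sphere contains an infinite-dimensional convex set. The oracle is necessary in general. It is not needed for $c_0$, nor for a suitable almost isometric renorming of any infinite-dimensional computable Banach space. We also study norm-preserving extension when the norm of the functional is not given. This problem computes the Turing jump on every infinite-dimensional space. On $\ell^1$ it is equivalent to the Bolzano–Weierstrass theorem, even for one fixed located subspace.

## 1. Introduction

Let $X\ne\{0\}$ be a real computable Banach space. An *instance* is a bounded linear functional $f$ on a closed subspace $A\subseteq X$. As in [BS], it is given by a dense sequence in $A$ and a realizer of $f$. There are three natural ways to ask for an extension $g\in X^*$.

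| Problem | Promise | Requirement |
|---|---|---|
| $\mathsf{HB}^{=}_X$ | $\lVert f\rVert=1$ | $\lVert g\rVert=1$ |
| $\mathsf{HB}^{\le}_X$ | $\lVert f\rVert\le1$ | $\lVert g\rVert\le1$ |
| $\mathsf{HBT}_X$ | $f\neq0$ | $\lVert g\rVert=\lVert f\rVert$ |

The first amounts to norm-preserving extension with $\|f\|$ supplied. In the third, $\|f\|$ is not supplied.

### Previous results

Metakides, Nerode and Shore [MNS] constructed a computable norm-one functional with no computable norm-one extension. Brattka [B] showed that $\mathsf{HB}^=_X$ is computable when extensions are unique. By the Taylor–Foguel theorem [F], this means that $X^*$ is strictly convex. Gherardi and Marcone [GM] proved that the norm-one problem is equivalent to $\mathsf{WKL}$ when the space is part of the input.

To my knowledge, the best result for a fixed space is that of Brattka and Sorg [BS]:
$$\mathsf{HB}^=_{\ell^1}\equiv_W\mathsf{HB}^\le_{\ell^1}\equiv_W\mathsf{WKL}.\tag{1}$$
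It remains true if the subspace, which varies with the instance, is given by its distance function.

The problem defined in [BS] is literally $\mathsf{HBT}_X$. However, the proof of the upper bound there divides $f$ by some bound $M\ge\|f\|$, and so produces an extension of norm at most $M$. The lower bound uses norm-one functionals. Thus (1) is what is proved there. Theorem B shows that the equivalence fails for the literal definition, and gives the correct degree.

### New results

Write $\le_W^*$ for Weihrauch reducibility relative to some oracle. *Robust division* $\mathsf{rDiv}$ [P, KP] is the following problem: given reals $0\le a\le b\le1$, find $t\in[0,1]$ with $bt=a$. For $1\le n\le\omega$, let $\mathsf{rDiv}^n$ denote $n$ parallel instances. Then $\mathsf{rDiv}^\omega\equiv_W\mathsf{WKL}$. The dimension of a convex set is that of its affine hull, and "dimension at least $\omega$" means infinite dimension.

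**Theorem A.** *For every computable Banach space $X$ and every $1\le n\le\omega$,*
$$\mathsf{rDiv}^n\le_W^*\mathsf{HB}^=_X\iff\text{the unit sphere }S_{X^*}\text{ contains a convex set of dimension at least }n.$$
*In particular, exactly one of the following holds.*

- *(a) $X^*$ is strictly convex. Then $\mathsf{HB}^=_X$ is computable.*
- *(b) $S_{X^*}$ contains a segment, but all its convex subsets are finite-dimensional. Then $\mathsf{HB}^=_X$ is discontinuous, every name of an instance computes a solution non-uniformly, and $\mathsf{WKL}\not\le_W^*\mathsf{HB}^=_X$.*
- *(c) $S_{X^*}$ contains an infinite-dimensional convex set. Then $\mathsf{HB}^=_X\equiv_W^*\mathsf{WKL}$.*

Let $\lim$ be the limit operator on Baire space. Let $\mathsf{WKL}'$ be the jump of $\mathsf{WKL}$, which is the degree of the Bolzano–Weierstrass theorem [BGM]. One has $\mathsf{WKL}<_W\lim<_W\mathsf{WKL}'$. The next theorem uses no oracles.

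**Theorem B.**

1. *For every infinite-dimensional computable Banach space $X$,*
$$\lim\le_W\mathsf{HBT}_X\le_W\mathsf{WKL}'.$$
*If also $X^*$ is strictly convex, then $\mathsf{HBT}_X\equiv_W\lim$.*
2. *$\mathsf{HBT}_X\equiv_W\mathsf{WKL}'$ for $X=\ell^1$, $c_0$, $L^1[0,1]$ and $C[0,1]$.*
3. *There is a single subspace $A_*\subseteq\ell^1$, with computable distance function, such that the restrictions of $\mathsf{HB}^=_{\ell^1}$ and $\mathsf{HBT}_{\ell^1}$ to functionals on $A_*$ are equivalent to $\mathsf{WKL}$ and $\mathsf{WKL}'$, respectively.*
4. *No computable Banach space satisfies $\mathsf{HBT}_X\equiv_W\mathsf{WKL}$.*

The last theorem gives oracle-free extensions of (1), and shows that the oracle in Theorem A cannot be removed.

**Theorem C.**

1. *$\mathsf{HB}^\le_X\equiv_W\mathsf{WKL}$ if and only if $X$ is infinite-dimensional.*
2. *$\mathsf{HB}^=_{c_0}\equiv_W\mathsf{WKL}$.*
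3. *For every $\varepsilon>0$, every infinite-dimensional computable Banach space $X$ has a computable norm $N$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$ and $\mathsf{HB}^=_{(X,N)}\equiv_W\mathsf{WKL}$. For $X=\ell^2$ one can also have $\mathsf{HBT}_{(X,N)}\equiv_W\mathsf{WKL}'$.*
4. *Some computable Banach space in case (c) of Theorem A satisfies $\mathsf{WKL}\not\le_W\mathsf{HB}^=_X$.*

## 2. Preliminaries

A computable Banach space comes with a sequence that has dense span. The norm is computable on its finite rational linear combinations, which we call *rational vectors*. A real is named by a sequence of rationals whose $m$-th term has error strictly less than $2^{-m}$.

A reduction $P\le_W R$ consists of computable partial maps $\Phi,\Psi$ with the following property. If $p$ names an instance of $P$, then $\Phi(p)$ names an instance of $R$. If $q$ names any solution of the latter, then $\Psi(p,q)$ names a solution of the former. The relation $\le_W^*$ is obtained by requiring $\Phi,\Psi$ only to be continuous.

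Let $Q=[-1,1]^{\mathbb N}$. *Negative information* on a closed set $E\subseteq Q$ is an enumeration of basic open sets whose union is $Q\setminus E$. We use the following standard facts; see [BGP, BGM, GM, KP].

**(F1)** Each of the following is equivalent to $\mathsf{WKL}$:

- finding a point of a nonempty closed subset of $Q$ from negative information;
- separating two disjoint enumerated subsets of $\mathbb N$;
- $\mathsf{rDiv}^\omega$.

The last item follows by parallelizing $\mathsf{LLPO}\le_W\mathsf{rDiv}\le_W\mathsf{WKL}$. The problem $\mathsf{rDiv}$ is discontinuous. Some computable instance of $\mathsf{WKL}$ has no computable solution.

**(F2)** If a coordinate is constant on a nonempty closed set $E\subseteq Q$, its value is uniformly computable from negative information on $E$.

**(F3)** $\lim$ is equivalent to deciding a set $W\subseteq\mathbb N$ from an enumeration of it.

**(F4)** $\mathsf{WKL}'$ is equivalent to the compositional product $\mathsf{WKL}\star\lim$. It is also equivalent to the parallelized Bolzano–Weierstrass theorem for a two-point space: given $b:\mathbb N^2\to\{\pm1\}$, find $\beta:\mathbb N\to\{\pm1\}$ such that $\beta(n)=\lim_s b(n,s)$ whenever this limit exists.

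From a real $t$ one can compute a sign that equals $t$ whenever $t=\pm1$, by searching for a confirmation of $t>-1/2$ or of $t<1/2$. So in (F4), and in the separation problem, it suffices to produce reals that take the required values $\pm1$.

### Presentations

A *condition* $x\mapsto c$ is the requirement $g(x)=c$. A *presentation* consists of conditions $x_k\mapsto c_k$, $k\in\mathbb N$, and a number $M$ such that some $g\in X^*$ with $\|g\|\le M$ satisfies them all. It presents the restriction $f$ of $g$ to $A=\overline{\operatorname{span}}\{x_k\}$. By the Hahn–Banach theorem, $\|f\|$ is the least norm of a functional satisfying the conditions.

Presentations and names of instances can be computed from each other. Given a presentation, the rational combinations of the $x_k$ are dense in $A$, and $M$ lets us evaluate $f$ by approximation. Conversely, given a name, evaluate $f$ on the dense sequence. To find $M$, run the realizer on the constant name of $0$ until its output certifies an absolute value below $1$. The finite input read so far gives an $m$ such that $|f(x)|<1$ for all $x\in A$ with $\|x\|<2^{-m}$. Take $M=2^m$.

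If $T:Y\to X$ is a computable linear isometric embedding, each of our problems for $Y$ reduces to the same problem for $X$: replace $x_k$ by $Tx_k$, and return $g\circ T$.

Linear independence of a finite tuple $(x_j)$ is open and semidecidable, since it says that $\min_{\|\alpha\|_1=1}\|\sum\alpha_jx_j\|>0$. For a finite set $S$ of conditions $x_j\mapsto c_j$ with independent vectors, the least norm of a functional satisfying $S$ is
$$\rho(S)=\max_{\|\alpha\|_1=1}\frac{|\sum\alpha_jc_j|}{\|\sum\alpha_jx_j\|}.\tag{2}$$
This is a computable, hence continuous, function of the data.

### The set of extensions

Let $(u_i)$ enumerate the rational vectors of norm less than $1$. We identify the dual ball $B_{X^*}$ with a subset of $Q$ through $g\mapsto(g(u_i))_i$. Names of $g$ as a function and as a point of $Q$ can be computed from each other. For $\|f\|\le1$, put
$$E(f)=\{g\in B_{X^*}:g\text{ extends }f\}.$$
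Part (i) of the next lemma goes back to [B, GM], and the idea of (iii) to [LZ].

**Lemma 1.**

- *(i) $E(f)$ is a nonempty compact convex subset of $Q$. Negative information on it is computable from a presentation of $f$.*
- *(ii) If names of presentations of $f_j$ converge to a name of a presentation of $f$, and $g_j\in E(f_j)$ converge to $g$ in $Q$, then $g\in E(f)$.*
- *(iii) If $E(f)$ is finite-dimensional, every name of $f$ computes a point of $E(f)$.*

*Proof.* A point $\xi\in Q$ belongs to $E(f)$ exactly when
$$\Big|\sum_i\alpha_i\xi_i+\sum_k\beta_kc_k\Big|\le\Big\|\sum_i\alpha_iu_i+\sum_k\beta_kx_k\Big\|$$
for all finitely supported rational $\alpha,\beta$. Together with the Hahn–Banach theorem, this gives (i) and (ii).

For (iii), let $d=\dim E(f)$. Some $d$ coordinates map the affine hull of $E(f)$ bijectively onto $\mathbb R^d$. The image of $E(f)$ has interior, so it contains a rational point. Fixing those coordinates at that point cuts $E(f)$ down to a singleton. Apply (F2). ∎

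Hence $\mathsf{HB}^=_X\le_W\mathsf{HB}^\le_X\le_W\mathsf{WKL}$. If $\|f\|=1$, then $E(f)\subseteq S_{X^*}$. So, by (F2), $\mathsf{HB}^=_X$ is computable when $X^*$ is strictly convex.

## 3. Proof of Theorem A

### From convex sets to reductions

An *$n$-cube* in $X$ consists of a norm-one instance $f$, vectors $(z_i)_{i<n}$ and reals $(\gamma_i)_{i<n}$ with the following property: for every $t\in[0,1]^n$, some $g\in E(f)$ satisfies $g(z_i)=\gamma_i+t_i$ for all $i<n$.

**Lemma 2.** *If $X$ has an $n$-cube, then $\mathsf{rDiv}^n\le_W\mathsf{HB}^=_X$ relative to any oracle that computes the cube.*

*Proof.* Given $(a_i,b_i)_{i<n}$, add the conditions
$$b_iz_i\mapsto b_i\gamma_i+a_i\qquad(i<n)$$
to a presentation of $f$. Some $t\in[0,1]^n$ satisfies $b_it_i=a_i$ for all $i$, so some member of $E(f)$ satisfies the new conditions. The new instance extends $f$, and therefore has norm exactly $1$.

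If $g$ solves it, then $b_i(g(z_i)-\gamma_i)=a_i$. Output the point of $[0,1]$ nearest to $g(z_i)-\gamma_i$. This is $a_i/b_i$ if $b_i>0$, and any answer is correct if $b_i=0$. ∎

In $\ell^1$, the instance $e_0\mapsto1$ with $z_i=e_{i+1}$ and $\gamma_i=0$ is a computable $\omega$-cube. This already recovers (1).

**Lemma 3.** *If $S_{X^*}$ contains a convex set of dimension at least $n$, where $1\le n\le\omega$, then $X$ has an $n$-cube.*

*Proof.* Choose affinely independent points $\phi_0,\phi_1,\dots$ in the convex set: $n+1$ of them if $n$ is finite, and an infinite sequence otherwise. Every countable convex combination of them is a norm limit of finite ones, so it has norm $1$. Fix such a combination $\bar g$ with all weights positive. Let $H$ be the algebraic span of the differences $\phi_i-\phi_0$.

For $h\in H$ and small $|\tau|$, the functional $\bar g+\tau h$ is again a convex combination of the $\phi_i$. Thus the convex function $\tau\mapsto\|\bar g+\tau h\|$ equals $1$ near $0$, and so is at least $1$ everywhere. It follows that
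$$\bar g\text{ has norm }1\text{ on }\ker h_0\cap\dots\cap\ker h_i\qquad\text{for all }h_0,\dots,h_i\in H.\tag{3}$$
Indeed, a norm-preserving extension of this restriction differs from $\bar g$ by a linear combination of $h_0,\dots,h_i$.

We choose $h_i\in H$ and $z_i\in X$, for $i<n$, such that

1. $\|\bar g+2^{i+1}h_i\|=1$;
2. $h_j(z_i)=\delta_{ij}$;
3. $\bar g$ has norm $1$ on $A=\bigcap_{i<n}\ker h_i$.

If $n$ is finite, take a basis of $H$, scale it down to satisfy item 1, and take biorthogonal vectors. Item 3 is (3).

If $n=\omega$, item 3 does not follow from (3), so we also choose witnesses $x_i$ for it. At step $i$, choose a nonzero $h_i\in H$ that vanishes on $x_j$ and $z_j$ for all $j<i$. This is possible because $H$ is infinite-dimensional. Scale $h_i$ down to satisfy item 1. Evaluation at $z_0,\dots,z_{i-1}$ shows that $h_0,\dots,h_i$ are independent. So we can choose $z_i$ with $h_j(z_i)=\delta_{ij}$ for $j\le i$. By (3), choose
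$$x_i\in\bigcap_{j\le i}\ker h_j\quad\text{with}\quad\|x_i\|\le1,\quad\bar g(x_i)>1-2^{-i}.$$
All later $h_j$ vanish on $x_i$ and $z_i$. Hence items 2 and 3 hold.

Put $f=\bar g|_A$ and $\gamma_i=\bar g(z_i)$. Item 1 gives $\|h_i\|\le2^{-i}$. For $t\in[0,1]^n$, the functional
$$\bar g+\sum_{i<n}t_ih_i=\Big(1-\sum_{i<n}2^{-i-1}t_i\Big)\bar g+\sum_{i<n}2^{-i-1}t_i\,(\bar g+2^{i+1}h_i)$$
has norm at most $1$. It extends $f$ and takes the value $\gamma_i+t_i$ at $z_i$. ∎

Lemmas 2 and 3 prove the implication from right to left in Theorem A.

### From reductions to convex sets

The converse uses a dimension count in the spirit of the separation results for convex choice in [LP].

**Lemma 4.** *If $\mathsf{rDiv}^n\le_W^*\mathsf{HB}^=_X$, then some norm-one instance $f$ has $\dim E(f)\ge n$.*

*Proof.* Let $\Phi,\Psi$ be continuous maps witnessing the reduction. We may assume that $\Phi$ outputs presentations, and that $\Psi$ reads solutions as points of $Q$.

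For finite $k\le n$, $\mathbf c\in[0,1]^k$ and $\mathbf s\in\mathbb N^k$, consider the instance of $\mathsf{rDiv}^n$ whose $i$-th pair is $(2^{-s_i}c_i,\,2^{-s_i})$ for $i<k$, and $(0,0)$ for $i\ge k$. Let $p(\mathbf c,\mathbf s)$ be the name obtained by naming each real $x$ by $(2^{-m}\lfloor2^mx\rfloor)_m$. Write $p_\varnothing$ for the case $k=0$, and $\mathbf cc$ for the tuple $\mathbf c$ followed by $c$. Then
$$\lim_{s\to\infty}p(\mathbf cc,\mathbf ss)=p(\mathbf c,\mathbf s),\qquad\lim_{\min\mathbf s\to\infty}p(\mathbf c,\mathbf s)=p_\varnothing.\tag{4}$$
Let $E(\mathbf c,\mathbf s)$ be the solution set of the instance named by $\Phi(p(\mathbf c,\mathbf s))$.

The nonempty compact convex subsets of $Q$ form a compact metric space under the Hausdorff metric, and inclusion is a closed relation on this space. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and define
$$L(\mathbf c)=\lim_{s_0\to\mathcal U}\cdots\lim_{s_{k-1}\to\mathcal U}E(\mathbf c,\mathbf s).$$
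In particular, $L(\varnothing)=E(f)$, where $f$ is the instance named by $\Phi(p_\varnothing)$.

*Claim 1: $L(\mathbf cc)\subseteq L(\mathbf c)$.* By (4) and Lemma 1(ii),
$$\lim_{s\to\mathcal U}E(\mathbf cc,\mathbf ss)\subseteq E(\mathbf c,\mathbf s).$$
Taking the remaining $k$ limits preserves this inclusion.

*Claim 2: for fixed $\mathbf c\in[0,1]^k$ with $k<n$, the sets $L(\mathbf cc)$, $c\in[0,1]$, are pairwise disjoint.* Let $g\in L(\mathbf cc)$, and let $q$ be any name of $g$. By Claim 1, $g\in E(f)$. So $\Psi(p_\varnothing,q)$ names a point $t\in[0,1]^n$. We show that $t_k=c$. Then $q$ determines $c$, which proves the claim.

Choosing coordinates successively in the iterated limit gives tuples $\mathbf s^j\in\mathbb N^{k+1}$, with all entries at least $j$, such that $E(\mathbf cc,\mathbf s^j)\to L(\mathbf cc)$. Choose $g_j\in E(\mathbf cc,\mathbf s^j)$ with $g_j\to g$. Since our error bounds are strict, every finite prefix of $q$ extends to a name of every point sufficiently near $g$. So the $g_j$ have names $q_j\to q$.

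Each $\Psi(p(\mathbf cc,\mathbf s^j),q_j)$ names a point whose $k$-th coordinate is $c$, because that division problem has the unique solution $c$. By (4) and the continuity of $\Psi$, we get $t_k=c$.

*Claim 3: for finite $d\le n$, $k\le d$ and $\mathbf c\in[0,1]^k$, we have $\dim L(\mathbf c)\ge d-k$.* We use downward induction on $k$. The case $k=d$ holds because $L(\mathbf c)$ is nonempty. Suppose that $k<d$ and $\dim L(\mathbf c)\le d-k-1$. By Claim 1 and the induction hypothesis, each $L(\mathbf cc)$ has the same affine hull as $L(\mathbf c)$. Being convex, it has nonempty interior in that hull. Claim 2 then gives uncountably many disjoint nonempty open subsets of a finite-dimensional affine space, which is impossible.

Taking $k=0$ gives $\dim E(f)\ge d$ for every finite $d\le n$. ∎

Since $E(f)\subseteq S_{X^*}$, the equivalence in Theorem A is proved. The trichotomy follows from it, together with (F1), Lemma 1 and the remarks after Lemma 1. ∎

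For example, let $\ell^1_m$ be $\mathbb R^m$ with the $\ell^1$-norm. The largest convex subsets of its dual sphere have dimension $m-1$. Theorem A therefore gives a strict hierarchy
$$\mathsf{HB}^=_{\ell^1_1}<_W\mathsf{HB}^=_{\ell^1_2}<_W\mathsf{HB}^=_{\ell^1_3}<_W\cdots.$$

## 4. Proof of Theorem B

### Upper bounds

The number $\|f\|$ is the supremum of a bounded sequence computable from a presentation of $f$. One use of $\lim$ computes it, and we can then apply $\mathsf{HB}^=_X$ to $f/\|f\|$. So $\mathsf{HBT}_X\le_W\mathsf{WKL}'$ by (F4). If $X^*$ is strictly convex, the second step is computable, and $\mathsf{HBT}_X\le_W\lim$.

### Every infinite-dimensional space computes $\lim$

Let $X$ be infinite-dimensional. We use a movable-marker construction.

A *configuration* consists of a finite set $D$ of conditions, a list $\kappa_0,\dots,\kappa_l$ of further conditions with $l\ge0$, and rationals $\theta_0,\dots,\theta_l$. All conditions have rational vectors and rational values, and the vectors are jointly independent. With $\rho$ as in (2), put
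$$\rho_i=\rho(D\cup\{\kappa_i,\dots,\kappa_l\})\quad(i\le l),\qquad\rho_{l+1}=\rho(D).$$
We require
$$\rho_0>\theta_0>\rho_1>\theta_1>\dots>\rho_l>\theta_l>\rho_{l+1}>0.\tag{5}$$
Being a configuration is semidecidable. One with $l=0$ exists: take independent rational vectors $x,z$, let $D=\{x\mapsto1\}$, and let $\kappa_0$ give $z$ a large value. We need two operations.

*Committing at $i$*, where $1\le i\le l$, moves $\kappa_i,\dots,\kappa_l$ into $D$ and discards $\theta_i,\dots,\theta_l$. The numbers $\rho_0,\dots,\rho_i$ do not change, so the result is a configuration.

*Extending* appends some $\kappa_{l+1}$ and $\theta_{l+1}$ so that the result is a configuration. We show that this is always possible. It can then be done effectively by search.

For $0\le i\le l+1$, choose $g_i\in X^*$ of norm $\rho_i$ satisfying the conditions that define $\rho_i$. Since $X$ is infinite-dimensional, there is $y\in\bigcap_i\ker g_i$ outside the span of all vectors in the configuration. Write $\kappa_l$ as $z\mapsto c$. For $\tau\in[0,1]$, let $\kappa^\tau$ be the condition
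$$(1-\tau)z+\tau y\ \mapsto\ (1-\tau)c.$$
Each $g_i$ with $i\le l$ satisfies $\kappa^\tau$. So for $\tau>0$, appending $\kappa^\tau$ preserves independence and leaves $\rho_0,\dots,\rho_l$ unchanged.

The function $\psi(\tau)=\rho(D\cup\{\kappa^\tau\})$ is continuous on $[0,1]$. We have $\psi(0)=\rho_l$. We also have $\psi(1)=\rho(D)$, because $g_{l+1}(y)=0$. Hence some $\tau\in(0,1)$ satisfies $\theta_l>\psi(\tau)>\rho(D)$. Choose a rational $\theta_{l+1}$ strictly between the last two numbers. Independence and (5) are open requirements, so a rational condition close to $\kappa^\tau$ serves as $\kappa_{l+1}$.

**The instance.** Let $W$ be given by an enumeration $\varnothing=W_0\subseteq W_1\subseteq\cdots$ by finite sets. Start with a fixed configuration. At stage $s\ge1$ do the following.

1. If $W_s\setminus W_{s-1}$ has a least element $n$, and $n+1\le l$, commit at $n+1$.
2. In every case, extend once.

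Output all conditions that ever belong to $D$. The number $\theta_0$ is never discarded, and $\rho(D)<\theta_0$ at every stage. So these conditions, with the bound $\theta_0$, present a nonzero instance $f$. Its norm is the supremum of the values $\rho(D)$.

**Decoding.** Let $g$ be a norm-preserving extension of $f$. To decide whether $n\in W$, search for a stage $s$ at whose end the list contains a condition $\kappa_i$, with $i\ge n+1$, that $g$ violates. Violation is semidecidable. Answer according to whether $n\in W_s$.

The answer is correct. If $n$ entered $W$ after stage $s$, then $\kappa_i$ would be moved into $D$ at that stage at the latest, and $g$ would satisfy it.

The search terminates. After some stage, no number at most $n$ enters $W$, so all later commitments are at positions at least $n+2$. Since we extend at every stage, there is a stage $s$ from whose end on $l\ge n+1$ and $\theta_{n+1}$ is never discarded. By (5), $\rho(D)<\theta_{n+1}$ at all later stages. Thus, for the configuration at the end of stage $s$,
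$$\|g\|=\|f\|\le\theta_{n+1}<\rho(D\cup\{\kappa_{n+1},\dots,\kappa_l\}).$$
Since $g$ satisfies $D$, it violates one of $\kappa_{n+1},\dots,\kappa_l$.

By (F3), $\lim\le_W\mathsf{HBT}_X$. This proves part 1. It also proves part 4 for infinite-dimensional spaces.

If $X$ is finite-dimensional, a computable instance has computable norm: apply (2) to a basis of $A$ chosen among the $x_k$. By Lemma 1(iii), the instance has a computable solution. So $\mathsf{WKL}\not\le_W\mathsf{HBT}_X$, which completes part 4.

### One subspace of $\ell^1$

Let $k\mapsto(n(k),m(k))$ be a computable bijection $\mathbb N\to\mathbb N^2$. Identify $\ell^1$ with $\ell^1(I)$, where
$$I=\mathbb N\sqcup J,\qquad J=\mathbb N\times\{-1,0,1\}\times\mathbb N.$$
Define
$$v_{k,\sigma,s}=e_{k,\sigma,s}+\sigma2^{-k}e_{n(k)},\qquad A_*=\overline{\operatorname{span}}\{v_j:j\in J\}.$$
Let $P$ be the computable linear contraction with $Pe_n=e_n$ and $Pe_{k,\sigma,s}=-\sigma2^{-k}e_{n(k)}$. It vanishes on $A_*$, and $x-Px=\sum_{j\in J}x_jv_j\in A_*$. Hence $\operatorname{dist}(x,A_*)=\|Px\|$ is computable.

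For a functional $g$, write $t_n=g(e_n)$. Then $\|g\|=\sup_{i\in I}|g(e_i)|$, and $g$ satisfies conditions $v_j\mapsto c_j$ exactly when
$$g(e_{k,\sigma,s})=c_{k,\sigma,s}-\sigma2^{-k}t_{n(k)}\qquad\text{for all }(k,\sigma,s)\in J.\tag{6}$$

**Reducing $\mathsf{WKL}$.** Given enumerations of disjoint sets $U_1,U_{-1}\subseteq\mathbb N$, put
$$c_{k,\sigma,s}=\begin{cases}1&\text{if }\sigma=0,\\ 1+2^{-k}&\text{if }\sigma\ne0\text{ and }n(k)\text{ has entered }U_\sigma\text{ by stage }s,\\ 0&\text{otherwise.}\end{cases}$$
Choose signs $t_n$ with $t_n=\sigma$ for $n\in U_\sigma$. Then (6) defines a functional of norm $1$. Since $v_{k,0,s}$ is a unit vector, the instance has norm exactly $1$.

For any norm-one extension and any $n\in U_\sigma$, equation (6) gives $1+2^{-k}(1-\sigma t_n)\le1$, where $n(k)=n$. Since $|t_n|\le1$, this forces $t_n=\sigma$. So we can separate $U_1$ from $U_{-1}$.

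**Reducing $\mathsf{WKL}'$.** Given $b$ as in (F4), put $\sigma_k=b(n(k),m(k))$ and
$$W=\{k:\ b(n(k),j)\ne\sigma_k\text{ for some }j>m(k)\}.$$
Then $b(n,\cdot)$ converges to $\sigma$ if and only if some $k\notin W$ has $n(k)=n$ and $\sigma_k=\sigma$. Compute an enumeration $(W_s)$ of $W$ by increasing finite sets, and put
$$r_s=1+2\sum_{k\in W_s}2^{-k},\qquad r=\sup_sr_s\le5.$$
Define
$$c_{k,\sigma,s}=\begin{cases}r_s&\text{if }\sigma=0,\\ r_s+2^{-k}&\text{if }\sigma=\sigma_k\text{ and }k\notin W_s,\\ 0&\text{otherwise.}\end{cases}\tag{7}$$
In the second case, (6) reads
$$g(e_{k,\sigma_k,s})=r_s+2^{-k}\big(1-\sigma_kt_{n(k)}\big).\tag{8}$$
The idea is that if $k$ enters $W$ later, the norm rises by enough to cancel this constraint on $t_{n(k)}$.

We check that the conditions present an instance of norm $r$. Choose signs $t_n$ equal to $\lim_sb(n,s)$ whenever that limit exists, and define $g$ by (6). The coordinates $t_n$, and those from the first and third cases of (7), have absolute value at most $r$. The value (8) is positive, and there are two cases.

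- If $k\notin W$, it equals $r_s$.
- If $k\in W\setminus W_s$, it is at most $r_s+2\cdot2^{-k}\le r$.

So $\|g\|\le r$, and $M=5$ is a valid bound. The conditions with $\sigma=0$ show that the norm of the instance is at least $r$.

Now let $g$ be any extension of norm $r$, and let $k\notin W$. Then (8) applies for every $s$, and its value is at most $r$. Letting $s\to\infty$ gives $\sigma_kt_{n(k)}\ge1$. So the point of $[-1,1]$ nearest to $t_n$ equals $\lim_sb(n,s)$ whenever this limit exists.

This proves part 3, and part 2 for $\ell^1$. Normalized indicators of disjoint dyadic intervals give a computable isometric embedding of $\ell^1$ into $L^1[0,1]$. So part 2 holds for $L^1[0,1]$ as well.

### The space $c_0$

Label the unit vectors of $c_0$ as $a_{n,\sigma}$ and $e_{n,s}$, with $n,s\in\mathbb N$ and $\sigma=\pm1$. Given $b$, put $\delta_{n,s}=2^{-j}$, where $j=|\{s'\le s:b(n,s')=b(n,s)\}|$. Impose the conditions
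$$a_{n,1}+a_{n,-1}\mapsto2^{-n},\qquad e_{n,s}-\delta_{n,s}\,a_{n,b(n,s)}\mapsto0.$$
Let $N(n,\sigma)\le\infty$ be the number of occurrences of $\sigma$ in $b(n,\cdot)$, and read $2^{-\infty}=0$. Since $c_0^*=\ell^1$, a functional satisfying the conditions has norm
$$\|g\|=\sum_n\sum_{\sigma=\pm1}\big(2-2^{-N(n,\sigma)}\big)\,|g(a_{n,\sigma})|.$$
Taking $g(a_{n,1})=2^{-n}$ and $g(a_{n,-1})=0$ shows that $M=4$ is a valid bound.

A norm-preserving extension minimizes each inner sum, subject to $g(a_{n,1})+g(a_{n,-1})=2^{-n}$. Suppose that $b(n,\cdot)$ converges to $\sigma$. Then $\sigma$ has weight $2$, while $-\sigma$ has weight in $[1,2)$. The unique minimizer is therefore $g(a_{n,\sigma})=0$ and $g(a_{n,-\sigma})=2^{-n}$. Hence
$$2^n\,g(a_{n,-1}-a_{n,1})=\sigma.$$
By (F4), $\mathsf{WKL}'\le_W\mathsf{HBT}_{c_0}$. Tent functions of height $1$ on disjoint dyadic intervals embed $c_0$ computably and isometrically into $C[0,1]$. This completes the proof of Theorem B. ∎

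## 5. Proof of Theorem C

**Lemma 5.** *Every infinite-dimensional computable Banach space $X$ contains a computable sequence $(z_i)$ such that, for every $t\in[-1,1]^{\mathbb N}$, some $g\in B_{X^*}$ has $g(z_i)=t_i$ for all $i$.*

*Proof.* By the Hahn–Banach theorem, it suffices to find rational vectors with
$$\mu_k:=\min_{\|\alpha\|_1=1}\Big\|\sum_{i\le k}\alpha_iz_i\Big\|>1\qquad\text{for all }k.$$
This requirement is open and semidecidable. So we only need to show that a next vector always exists. Start with any $z_0$ of norm greater than $1$.

Given $z_0,\dots,z_k$, choose for each sign vector $\sigma$ a functional $g_\sigma\in B_{X^*}$ with $g_\sigma(z_i)=\mu_k\sigma_i$. Choose $y\in\bigcap_\sigma\ker g_\sigma$ at distance $R>0$ from $\operatorname{span}(z_0,\dots,z_k)$, scaled so that $1/\mu_k+1/R<1$. For $(\alpha,\beta)\ne0$,
$$\Big\|\sum_{i\le k}\alpha_iz_i+\beta y\Big\|\ge\max\big(\mu_k\|\alpha\|_1,\,R|\beta|\big)>\|\alpha\|_1+|\beta|.$$
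So any rational vector close enough to $y$ can be $z_{k+1}$. ∎

### Part 1

If $X$ is infinite-dimensional, take $(z_i)$ from Lemma 5. As in Lemma 2, the conditions $b_iz_i\mapsto a_i$ reduce $\mathsf{rDiv}^\omega$ to $\mathsf{HB}^\le_X$. If $X$ is finite-dimensional, Lemma 1(iii) and (F1) exclude such a reduction.

### Part 2

In $c_0$, the conditions $e_{2i}+e_{2i+1}\mapsto2^{-i-1}$ force norm at least $1$. For each $t\in[0,1]^{\mathbb N}$, they are satisfied by the norm-one functional
$$g(e_{2i})=2^{-i-1}t_i,\qquad g(e_{2i+1})=2^{-i-1}(1-t_i).$$
So $z_i=2^{i+1}e_{2i}$ and $\gamma_i=0$ give a computable $\omega$-cube. Apply Lemma 2.

### Part 3

Fix a rational $\delta>0$ with $3\delta+\delta^2\le\varepsilon$, and a computable unit vector $e$. There is a computable functional $\phi$ with $\phi(e)=1$ and $\|\phi\|\le1+\delta$. This is a case of Bishop's approximate Hahn–Banach theorem [Bi], and can be seen as follows.

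List the rational vectors, each infinitely often. Perturb the $k$-th by less than $2^{-k}$ so that, together with $e$, they form a computable independent sequence. Its span is dense. Starting from $e\mapsto1$, assign rational values one at a time, keeping (2) strictly below $1+\delta$. Such a value exists by the Hahn–Banach theorem and continuity, and it can be found by search.

Put $Px=x-\phi(x)e$ and
$$N(x)=\max\big(\|x\|,\ |\phi(x)|+\delta\|Px\|\big).$$
Then $N$ is a computable norm, $N(e)=1$, and $\|x\|\le N(x)\le(1+3\delta+\delta^2)\|x\|$.

The space $Y=P(X)=\ker\phi$, with the original norm, is an infinite-dimensional computable Banach space. Take $(z_i)$ in $Y$ from Lemma 5. For each $h\in B_{Y^*}$, the functional $\phi+\delta\,h\circ P$ has $N$-norm $1$. It takes the value $1$ at $e$ and the value $h(z_i)$ at $z_i/\delta$. So the instance $e\mapsto1$, the vectors $z_i/\delta$ and $\gamma_i=0$ form a computable $\omega$-cube in $(X,N)$. Apply Lemma 2.

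For the statement about Hilbert space, identify it with $\ell^2\oplus_2\ell^2(I)$, with $I$ as in Section 4. Let $(\lambda_i)_{i\in I}$ be a computable listing of the numbers $\delta/2,\delta/4,\dots$. Use the computable norm
$$N(y,z)=\big(\|y\|_2^2+\|z\|_2^2\big)^{1/2}+\sum_{i\in I}\lambda_i|z_i|,$$
which is within a factor $1+\delta$ of the Hilbert norm. Define $T$ on finitely supported vectors of $\ell^1(I)$ by $Te_i=\lambda_i^{-1}(0,e_i)$.

Let $\phi\in\ell^2$ have norm $r>0$. Consider the functionals $G$ of $N$-norm $r$ with $G(y,0)=\langle\phi,y\rangle$. We claim that
$$\text{their sequences }(G(Te_i))_{i\in I}\text{ are exactly the points of }[-r,r]^I.\tag{9}$$
For $w\in[-r,r]^I$, take $G(y,z)=\langle\phi,y\rangle+\sum_i\lambda_iw_iz_i$. Conversely, evaluating such a $G$ at $(\phi/r,0)+\tau Te_i$ gives
$$r+\tau\,G(Te_i)\le r\Big(\sqrt{1+\tau^2/\lambda_i^2}+|\tau|\Big).$$
Letting $\tau\to0$ from both sides gives $|G(Te_i)|\le r$. This proves (9).

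With $\phi=e_0$, statement (9) gives a computable $\omega$-cube. So $\mathsf{HB}^=_{(X,N)}\equiv_W\mathsf{WKL}$.

Given $b$ as in (F4), take $r_s$, $r$ and $c_j$ from (7). Put $\phi_0=r_0$ and $\phi_{s+1}=(r_{s+1}^2-r_s^2)^{1/2}$, so that $\|\phi\|_2=r$. Impose the conditions
$$(e_s,0)\mapsto\phi_s\quad(s\in\mathbb N),\qquad Tv_j\mapsto c_j\quad(j\in J).$$
The instance (7) has an extension of norm $r$. So by (9), these conditions present an instance of norm $r\le5$. If $G$ solves it, then by (9), $G\circ T$ defines a norm-preserving extension of the instance (7). The decoding in Section 4 now gives $\mathsf{WKL}'\le_W\mathsf{HBT}_{(X,N)}$.

### Part 4

Let $Z\subseteq\mathbb R$ be a nonempty, $\pi$-periodic, effectively closed set with no computable point. To obtain one, embed the paths of a Kleene tree in $[0,1]$ and translate by multiples of $\pi$.

Sum periodic bump functions, with sufficiently small coefficients, over an enumeration of intervals exhausting the complement of $Z$. This gives a computable $\pi$-periodic $C^2$ function $\eta\ge0$ with zero set $Z$ and $\eta+|\eta''|\le1$. Define $q$ on $\mathbb R^2$ by
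$$q(r\cos\theta,r\sin\theta)=r\,\eta(\theta)\qquad(r\ge0).$$
Away from the origin, a function $r\varphi(\theta)$ has Hessian eigenvalues $0$ and $(\varphi+\varphi'')/r$. Hence $|u|+aq(u)$ is convex for $0\le a\le1$, where $|u|$ is the Euclidean norm. It is also even and positively homogeneous. Therefore
$$N(u,y)=|u|+\sqrt{q(u)^2+\|y\|_2^2}=\max_{\substack{a,b\ge0\\a^2+b^2\le1}}\big(|u|+aq(u)+b\|y\|_2\big)$$
is a computable norm on $X=\mathbb R^2\oplus\ell^2$. It is equivalent to the Hilbert norm, so $X$ is reflexive.

Let $\theta\in Z$ and $u=(\cos\theta,\sin\theta)$. For $\|w\|_2\le1$, the functional $(v,y)\mapsto\langle u,v\rangle+\langle w,y\rangle$ has norm $1$, attained at $(u,0)$. These functionals form an infinite-dimensional convex set, so $X$ is in case (c).

Now let $f$ be a computable norm-one instance. By reflexivity, $f(u,y)=1$ at some unit vector $(u,y)$ of its domain. Every $g\in E(f)$ satisfies $g\le N$, with equality at $(u,y)$. So $g$ agrees with every two-sided directional derivative of $N$ that exists at that point.

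Suppose that $q(u)=0$ and $y=0$. Then $|u|=1$, and $\nabla q(u)=0$ because $q\ge0$. Hence $g(v,0)=\langle u,v\rangle$ for every $g\in E(f)$. By (F2), $u$ is computable, and so is its angle. This angle lies in $Z$, a contradiction.

Thus $(q(u),y)\ne(0,0)$, and $N(u,\cdot)$ is differentiable at $y$. All members of $E(f)$ therefore agree on $\{0\}\oplus\ell^2$, so $\dim E(f)\le2$. By Lemma 1(iii), $f$ has a computable norm-one extension.

Every computable instance of $\mathsf{HB}^=_X$ thus has a computable solution. By (F1), $\mathsf{WKL}\not\le_W\mathsf{HB}^=_X$. ∎
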